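\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}\newcommand{\cZ}{\mathcal Z}\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}\newcommand{\cQ}{\mathcal Q}\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}\newcommand{\di}{\,\mathrm d}\newcommand{\one}{\mathbf 1}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Weighted ultrafast diffusion as the high-dimensional limit\\ of the quantisation gradient flow}
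\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted ultrafast diffusion equations were proposed as a continuum description of the gradient flow of the quantisation energy. We justify this description in high dimension, for the quadratic energy and with no noise or regularisation. If $N$ independent points evolve by the gradient flow, then, as $N\to\infty$, their empirical measure and their energy follow the equation up to an error that vanishes as the dimension $d$ grows. For densities depending on finitely many coordinates this holds uniformly in time, and the flow comes within a factor $1+o(1/d)$ of the optimal quantisation error. In the plane, by contrast, open sets of trajectories remain trapped at a density different from the equilibrium of the equation.
\end{abstract}

\section*{Introduction}

This paper concerns the microscopic origin of the \emph{weighted ultrafast diffusion} equation
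\begin{equation}\label{eq:ufd}
\partial_t f=-r\div\Big(f\,\nabla\frac{\rho}{f^{r+1}}\Big),\qquad r>0,
\end{equation}
where $\rho$ is a given probability density. Iacobelli, Patacchini and Santambrogio \cite{IPS}, building on \cite{Iac}, proved that \eqref{eq:ufd} is well posed on the torus and on bounded convex domains, and that its solutions converge exponentially to a multiple of $\rho^{1/(r+1)}$. Results on the whole space were obtained in \cite{FI,HT}.

The equation comes from the \emph{quantisation problem}, in which one chooses $X=(x_1,\dots,x_N)$ so as to minimise
\[
Q_N(X)=\int\min_i|x-x_i|^2\rho(x)\di x .
\]
As $N\to\infty$, optimal points are distributed like $\rho^{d/(d+2)}$; see \cite{Zad,GL}. This density minimises $\int\rho f^{-r}$ with $r=2/d$, and \eqref{eq:ufd} is the Wasserstein gradient flow of that functional. Caglioti, Golse and Iacobelli \cite{CGI1} proposed to let the points follow the gradient flow of $Q_N$, a continuous-time relative of Lloyd's algorithm \cite{Llo}, and to study it through a continuum limit. Two questions arise. Does \eqref{eq:ufd} describe the particles? Do the particles find the optimal distribution, although $Q_N$ has many local minima?

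For $d=1$ and $\rho$ close to a constant, both were answered positively in \cite{CGI1}. For $d\ge2$ the link with \eqref{eq:ufd} has, to our knowledge, remained formal; see \cite{Pey} and the survey in \cite{AI}. The rigorous results concern small deformations of a crystal when $\rho\equiv1$: the hexagonal lattice in \cite{CGI2}, and the body-centred cubic lattice in \cite{AI,LX}. They expose the obstacle. A crystal resists shear, so its energy is not a function of its density alone, whereas \eqref{eq:ufd} describes a fluid with an isotropic pressure. The convergence results for particle schemes in \cite{GMN,Nat} use different energies, which are regularised at a scale larger than the spacing of the points.

We show that this obstacle disappears in high dimension. Starting from independent points, the unmodified gradient flow of $Q_N$ follows \eqref{eq:ufd} and approaches the optimal distribution, up to an error that tends to zero as $d\to\infty$. Neither $\rho$ nor the initial density needs to be close to a constant. We also show that the obstacle is real in the plane.

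It is natural to expect correlations to weaken in high dimension, where random point sets and random lattices are known to be good quantisers \cite{Zad,Tor,Ord}. However, we let $N\to\infty$ first. Each point then interacts with its neighbours for an infinite microscopic time, and there is no reason for the initial independence to survive. We shall instead recover the required structure at positive times from two general facts: the flow decreases the energy, and it cannot expand the volume of the configuration space.

\section{Main results and plan of the paper}

We work on $\T^d=\R^d/\Z^d$, with $\rho$ a smooth positive probability density. We set
\[
r=2/d,\qquad c_d=\Gamma(1+r),\qquad \mu_X=\frac1N\sum_i\delta_{x_i}.
\]
Let $v_d$ be the volume of the unit ball, and define the length $\sigma$ by $Nv_d(\sigma\sqrt d)^d=1$. The rescaled energy is $\cE_N=Q_N/(2\sigma^2)$, and its gradient flow is
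\begin{equation}\label{eq:flow}
\dot x_i=-N\nabla_{x_i}\cE_N(X)=\frac N{\sigma^2}\int_{V_i}(x-x_i)\rho(x)\di x ,
\end{equation}
where $V_i$ is the Voronoi cell of $x_i$ in the periodic set $X+\Z^d$. The corresponding continuous energy and equation are
\begin{equation}\label{eq:pde}
\cF[f]=\frac{c_d}r\int_{\T^d}\frac\rho{f^r},\qquad
\partial_tf+\div(f\xi)=0,\qquad \xi=c_d\nabla\frac\rho{f^{r+1}} .
\end{equation}
This is \eqref{eq:ufd} up to a constant change of time scale. To compare different dimensions we need bounds that do not involve $d$. For a symmetric matrix $A$, let $\|A\|_*$ be the sum of the absolute values of its eigenvalues.

\begin{defi}[Regular solutions and well-prepared data]
A smooth solution $f$ of \eqref{eq:pde} with unit mass is \emph{$K$-regular} on $[0,T]$ if, on $[0,T]\times\T^d$,
\[
K^{-1}\le\rho,f\le K,\qquad|\div(\rho\xi)|\le K,\qquad\|D\xi\|_*\le K .
\]
A sequence of configurations $X^N$, with $N\to\infty$ possibly along a subsequence, is \emph{well prepared} for $f_0$ if $\mu_{X^N}\rightharpoonup f_0$ and $\limsup\cE_N(X^N)\le\cF[f_0]$.
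\end{defi}

The number $\cF[f_0]$ is the limiting energy of independent points with law $f_0$. Thus well-prepared data only have to be as good as a random sample.

\begin{thm}[Hydrodynamic limit]\label{thm:main}
For every $K\ge1$ and $T,\eps>0$ there exists $d_0$ such that the following holds for $d\ge d_0$. Let $f$ be $K$-regular on $[0,T]$. There are sets $\cZ_N\subset(\T^d)^N$, depending only on $\rho$ and $T$, with
\[
|\cZ_N|\le\exp(-N^{1+2/d}),
\]
such that, if $X^N(t)$ solves \eqref{eq:flow} and the data $X^N(0)\notin\cZ_N$ are well prepared for $f(0)$, then
\begin{equation}\label{eq:concl}
\limsup_{N\to\infty}\ \sup_{0\le t\le T}\Big(\Big|\int\psi\di\big(\mu_{X^N(t)}-f(t)\big)\Big|+\big|\cE_N(X^N(t))-\cF[f(t)]\big|\Big)\le\eps
\end{equation}
for every continuous $\psi$ with $|\psi|\le1$. If instead the initial points are independent with law $f(0)$, then the supremum in \eqref{eq:concl} exceeds $2\eps$ with probability tending to zero.
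\end{thm}

Since only the uniform norm of $\psi$ enters, \eqref{eq:concl} says that every weak limit of $\mu_{X^N(t)}$ is within $\eps$ of $f(t)$ in total variation. For data depending on finitely many coordinates, regularity is automatic and the time interval can be infinite.

\begin{thm}[Long-time behaviour]\label{thm:long}
Let $\rho$ and $f_0$ be smooth positive probability densities on $\T^k$, regarded as densities on $\T^d$ for $d\ge k$. Let $f$ solve \eqref{eq:pde} with datum $f_0$, and let $X^N$ solve \eqref{eq:flow} from independent points with law $f_0$. For every $\eps>0$ there exist $T$ and $d_0$ such that, for $d\ge d_0$ and continuous $\psi$ with $|\psi|\le1$, with probability tending to one as $N\to\infty$,
\[
\sup_{t\ge0}\Big|\int\psi\di\big(\mu_{X^N(t)}-f(t)\big)\Big|\le\eps,\qquad
\sup_{t\ge T}Q_N(X^N(t))\le\Big(1+\frac\eps d\Big)\min Q_N .
\]
\end{thm}

The relevant scale here is $1/d$: if $f_0\ne\rho$, the initial error exceeds the optimal one by a factor at least $1+c/d$. Our last result shows that the plane behaves differently.

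\begin{thm}[Trapping in the plane]\label{thm:plane}
Let $d=2$, $\phi(x)=\cos(2\pi x_1)$ and $\rho=1+\eps\phi$, with $\eps>0$ small. For infinitely many $N$ there is an open set $\mathcal O_N\subset(\T^2)^N$, forward invariant under \eqref{eq:flow}, such that $|\mathcal O_N|\ge N^{-6N}$ and
\[
NQ_N(X)\le\frac5{18\sqrt3}+\eps,\qquad\Big|\int\phi\di\mu_X-\frac{5}{26}\,\eps\Big|\le C\eps^{3/2}\qquad\text{for all }X\in\mathcal O_N,
\]
where $C$ is an absolute constant.
\end{thm}

The equilibrium $f_\infty\propto\rho^{1/2}$ of \eqref{eq:pde} has $\int\phi f_\infty=\eps/4+O(\eps^2)$. So these trajectories never approach $f_\infty$ and cannot follow the equation for all times. Yet their energy is below that of a random sample, for which $NQ_N$ is at least about $1/\pi$, and $|\mathcal O_N|$ is far larger than $\exp(-N^2)$.

\begin{remark}
We treat only the quadratic cost, and obtain no explicit rate in $d$. In particular, Theorem \ref{thm:main} does not distinguish $r=2/d$ from the endpoint $r=0$, which for $\rho\equiv1$ is $\partial_tf=\Delta\log f$. We do not determine the exact limit for independent data in a fixed dimension.
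\end{remark}

Let us describe the proof of Theorem \ref{thm:main}. We use a modulated energy, as in \cite{Ser,GMN}. It grows only through the anisotropy of the stress, which must therefore be bounded almost linearly by the excess of energy. Seen from a typical location $x$, many points of the configuration are nearly tied for the shortest distance. We prove that the vectors from $x$ to these points cannot form obtuse angles. Acute angles are possible, but they make the divergence of the vector field \eqref{eq:flow} large and positive, so Liouville's formula excludes them for most times. The remaining vectors are nearly orthogonal, and a small Gaussian displacement of $x$ then produces mixed Poisson statistics. The anisotropy becomes a Fisher information, which the excess of energy controls up to a logarithm. Osgood's lemma closes the estimate.

The use of Gaussian displacements is inspired by the theory of competing particle systems \cite{RA,AA}, and the absence of obtuse angles is an analogue of Talagrand's positivity principle for spin glasses \cite{Tal}. The volume argument is a quantitative form of the principle that gradient dynamics avoid saddle points \cite{LSJR}. The passage to stationary local limits follows an idea of \cite{SS}.

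Section \ref{sec:stat} deals with stationary point processes, and Section \ref{sec:flow} with the Jacobian of the flow. Theorems \ref{thm:main}, \ref{thm:long} and \ref{thm:plane} are proved in Sections \ref{sec:main}, \ref{sec:long} and \ref{sec:plane}. In Sections \ref{sec:stat}--\ref{sec:main}, $C$ denotes a constant depending at most on $K$.

\section{Stationary point processes in high dimension}\label{sec:stat}

We write $\varphi_L$ for the centred Gaussian density on $\R$ with variance $L$, $\gamma$ for Euler's constant, and
\[
\beta(s)=s-1-\log s,\qquad\Theta(s)=\sqrt{1+s^2}-1,\qquad\omega(s)=s\log(e+1/s).
\]
The function $\Theta$ is even, convex and $1$-Lipschitz. It satisfies $|s|\le1+\Theta(s)$, $\Theta(s)\le2\beta(1+s)$ for $s>-1$, and $\Theta(As)\le A^2\Theta(s)$ for $A\ge1$. The function $\omega$ is increasing and concave, with $\omega(s)\ge s$ and $\int_0^1\di s/\omega(s)=\infty$.

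\subsection{First moments}

The \emph{level} of $a\in\R^d$ is $u(a)=(|a|^2-d)/2$. A stationary point process $\Pi$, whose points may be multiple, has \emph{density} $g$ if a ball of radius $\sqrt d$ contains on average $g$ points. We denote by $y$ the point of $\Pi$ nearest to the origin; its location is almost surely unique by stationarity. We write $u=u(y)$, with $u=+\infty$ if $\Pi$ is empty. We have
\begin{equation}\label{eq:first}
\E\,\#\{a\in\Pi:u(a)\le b\}=g\,(1+2b/d)_+^{d/2}\le ge^b ,
\end{equation}
and consequently $\E u_-\le g$ and $\E u\ge-1-\log g$.

Fix a unit vector $\theta$, and set $s_a=a\cdot\theta$ and $m_a=u(a)-s_a^2/2$. In cylindrical coordinates one finds that the pairs $(m_a,s_a)$ have intensity $g\pi_d(m)\di m\di s$, where
\begin{equation}\label{eq:pi}
\pi_d(m)=\frac{(d-1)v_{d-1}}{v_d\,d^{3/2}}\Big(1+\frac{2m}d\Big)_+^{\frac{d-3}2}\xrightarrow[d\to\infty]{}\frac{e^m}{\sqrt{2\pi}},\qquad\pi_d(m)\le C\max(e^m,e^{3m/4})
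\end{equation}
for $d\ge12$. Either $s_y^2\le4u$ or $m_y<-s_y^2/4$. Bounding the second case by a sum over all points gives, for $B\ge0$,
\begin{equation}\label{eq:tail}
\E s_y^2\le4\E u_++Cg,\qquad\E[s_y^2;\,u>B]\le4\E[u;\,u>B]+Cge^{-B/2}.
\end{equation}

Let $\delta\in(0,1)$. Two points $a,a'$ of $\Pi$ with levels less than $B$ form a \emph{$(B,\delta)$-obtuse pair} if $a\cdot a'<-\delta d$, and a \emph{$(B,\delta)$-cluster} if $a\cdot a'>\delta d$.

\subsection{Gaussian displacements}

In this subsection all processes have density at most a fixed number $G$, and all limits are uniform over such processes and over $\theta$. For large $L$, let $Z$ be a centred Gaussian vector with covariance $(L/d)\mathrm{Id}$, independent of $\Pi$. Then $\Pi-Z$ has the same law as $\Pi$. Set
\[
I_L=[L/2-L^{2/3},L/2+L^{2/3}],\qquad S=\{a\in\Pi:u(a)\in I_L\}.
\]

\begin{lem}\label{lem:S}
Fix $B$. With probability tending to one as $d\to\infty$ and then $L\to\infty$, every $a\in\Pi$ with $u(a-Z)\le B$ belongs to $S$, and $\#S\le\exp(L/2+2L^{2/3})$.
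\end{lem}

\begin{proof}
The second claim follows from \eqref{eq:first} and Markov's inequality. For the first, change variables to $a'=a-Z$ in the expected number of offending points. Since $u(a'+Z)=u(a')+a'\cdot Z+|Z|^2/2$, the upper limit of this number as $d\to\infty$ is at most
$G\int_{-\infty}^Be^b\,\P(|b+\sqrt L\,\mathsf N|>L^{2/3})\di b$, with $\mathsf N$ standard normal. This tends to zero as $L\to\infty$.
\end{proof}

\begin{lem}[No obtuse pairs]\label{lem:obtuse}
For fixed $B$ and $\delta$, the probability that $\Pi$ has a $(B,\delta)$-obtuse pair tends to zero as $d\to\infty$.
\end{lem}

\begin{proof}
We estimate this probability for $\Pi-Z$. We may assume the conclusions of Lemma \ref{lem:S}, and that $||Z|^2-L|\le1$. For large $L$ and then large $d$, an obtuse pair of $\Pi-Z$ comes from $a,a'\in S$ such that
\[
|a+a'|^2\le(2-\delta/2)d,\qquad(a+a')\cdot Z\ge u(a)+u(a')+|Z|^2-2B\ge2L-3L^{2/3}.
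\]
Given $\Pi$ and a pair satisfying the first inequality, the second has probability at most $\exp\big(-\frac{(2L-3L^{2/3})^2}{(4-\delta)L}\big)$. There are at most $\exp(L+4L^{2/3})$ pairs. Since $4/(4-\delta)>1$, the product of these two numbers tends to zero as $L\to\infty$.
\end{proof}

We now define a local intensity. Let $k_L(m)=\varphi_L(m+L/2)\one_{I_L}(m)$, and
\[
w_a=k_L(m_a)e^{-s_a^2/2},\qquad\lambda(\tau)=\sum_{a\in\Pi}k_L(m_a)e^{-(s_a-\tau)^2/2}.
\]
Translations along $\theta$ do not change $m_a$, so $\lambda(\cdot)$ is the convolution of $\varphi_1$ with a stationary random measure on $\R$. We write $\lambda,\lambda',\lambda''$ for the values at $\tau=0$. Then
\begin{equation}\label{eq:lam}
\sum_aw_a=\lambda,\qquad\sum_aw_as_a^2=\lambda+\lambda''.
\end{equation}
In the rest of this section, $o(1)$ refers to the limits $d\to\infty$, then $\delta,\kappa\to0$, and finally $L\to\infty$.

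\begin{lem}[Poisson approximation]\label{lem:poisson}
We have $\E\lambda=g+o(1)$ and, locally uniformly in $b$,
\begin{equation}\label{eq:void}
\P(u>b)\ge\E\exp(-\lambda e^b)-o(1).
\end{equation}
If $\Pi$ has an $(L,\delta)$-cluster with probability at most $\kappa$, then, for fixed $B$ and bounded Lipschitz $\zeta$,
\begin{equation}\label{eq:marks}
\E[\zeta(s_y);\,u\le B]=\E\Big[q(\lambda)\sum_aw_a\zeta(s_a)\Big]+o(1),\qquad q(\lambda):=\int_0^{e^B}e^{-\lambda t}\di t .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the weights.} Set $\hat w_a=k_L(u(a))$, $\Lambda=\sum\hat w_a$ and $\tilde k_L(m)=e^mk_L(m)=\varphi_L(m-L/2)\one_{I_L}(m)$. Since $\int\tilde k_L\to1$, \eqref{eq:pi} gives $\E\lambda=g+o(1)$. It also gives
\[
\limsup_{d\to\infty}\E\sum_a|\hat w_a-w_a|\le G\iint|\tilde k_L(m+s^2/2)-\tilde k_L(m)|\varphi_1(s)\di m\di s ,
\]
which tends to zero as $L\to\infty$. The functions $\exp(-\lambda e^b)$ and $q(\lambda)\sum w_a\zeta(s_a)$ are Lipschitz in $(w_a)$ for the $\ell^1$ norm, because $\lambda|q'(\lambda)|\le q(\lambda)\le e^B$. It therefore suffices to prove \eqref{eq:void} and \eqref{eq:marks} with $\hat w_a,\Lambda$ in place of $w_a,\lambda$.

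\emph{Step 2: an independent model.} Given $\Pi$, let $(Y_a^0)_{a\in S}$ be independent Gaussians with means $u(a)+L/2=L+O(L^{2/3})$ and variance $L$. We use
\[
\varphi_L(m-b)=\varphi_L(m)\exp(bm/L-b^2/(2L)).
\]
It shows that the density and the distribution function of $Y^0_a$ at $b$ both equal $(1+o(1))\hat w_ae^b$, uniformly in $a$ and locally uniformly in $b$. Also $\max\hat w_a=o(1)$. Hence
\[
\P(\min Y^0>b\mid\Pi)=\exp(-(1+o(1))\Lambda e^b),
\]
and the minimum is attained at $a$ with value $b$ with density $(1+o(1))\hat w_ae^b\exp(-(1+o(1))\Lambda e^b)$. The values $b<-B'$ have total probability at most $CGe^{-B'}+o(1)$. Integrating in $b$, we obtain the two formulas, with equality, for the independent model.

\emph{Step 3: comparison.} We compute the left-hand sides for $\Pi-Z$. By Lemma \ref{lem:S}, we may keep only the points of $S$, and assume that their number is bounded in terms of $L$. Set $Y_a=u(a)+L/2-a\cdot Z$. The pair $(u(a-Z),(a-Z)\cdot\theta)$ differs from $(Y_a,s_a)$ by a vector that is independent of $a$ and tends to zero in probability as $d\to\infty$. Given $\Pi$, the vector $Y$ is Gaussian with the same mean as $Y^0$ and with covariances $La\cdot a'/d$.

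By Lemma \ref{lem:obtuse} we may assume that $a\cdot a'\ge-\delta d$ on $S$. Adding to all $Y_a$ one independent Gaussian of variance $\delta L$ makes the covariances nonnegative. Slepian's inequality \cite{Sle} then bounds the probability that all coordinates exceed $b$ from below by the product of the individual probabilities. Letting $d\to\infty$ and $\delta\to0$ gives \eqref{eq:void}. If there is no cluster either, then $|a\cdot a'|\le\delta d$ for distinct points of $S$. As $\#S$ is bounded in terms of $L$, the laws of $Y$ and $Y^0$ are then at total variation distance $o(1)$. This gives \eqref{eq:marks}.
\end{proof}

\subsection{A Fisher information estimate}

\begin{lem}\label{lem:fisher}
Let $\nu$ be a stationary nonnegative random measure on $\R$, let $\lambda=\varphi_1*\nu$, and suppose that $\eps:=\E\beta(\lambda(0))<\infty$. Then $\E(\lambda'(0)/\lambda(0))^2\le C\omega(\eps)$, with $C$ absolute.
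\end{lem}

\begin{proof}
We may assume $\eps>0$. Set $v=\lambda-1$, and evaluate all functions at $0$. Then $\E\Theta(v)\le2\eps$ and $\E\lambda\le2+2\eps$.

\emph{Step 1: reduction to $v'$.} Apply Jensen's inequality twice to the probability measure $\pi(\mathrm ds)=\varphi_1(s)\nu(\mathrm ds)/\lambda$. This gives
\[
\Big(\frac{\lambda'}\lambda\Big)^2\le\int s^2\di\pi\le4\log\int e^{s^2/4}\di\pi=4\log\frac{\sqrt2\,\varphi_1*\lambda}\lambda\le10+4\Theta(\varphi_1*v)+4\beta(\lambda).
\]
We use this bound on the event $\{\lambda<1/2\}\cup\{|v'|>1\}$, whose indicator is at most $C(\beta(\lambda)+\Theta(v'))$. Outside this event, $(\lambda'/\lambda)^2\le4v'^2\le C\Theta(v')$. By convexity and stationarity, $\E\Theta(\varphi_1*v)\le\E\Theta(v)$. Hence $\E(\lambda'/\lambda)^2\le C\eps+C\E\Theta(v')$.

\emph{Step 2: a frequency cut-off.} Fix a real Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-1,1]$, and let $\chi_R(s)=R\chi(Rs)$ for $R\ge1$. Then
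\[
v'=\chi_R'*v+(\varphi_1'-\chi_R*\varphi_1')*\nu .
\]
Since $\|\chi_R'\|_{L^1}\le CR$, convexity and stationarity give $\E\Theta(\chi_R'*v)\le CR^2\eps$. The Fourier transform of $\varphi_1'-\chi_R*\varphi_1'$ vanishes on $[-R,R]$ and has $H^1$ norm at most $Ce^{-R^2/4}$. The same bound therefore holds for the $L^1$ norm of this kernel. Thus
\[
\E\Theta(v')\le CR^2\eps+Ce^{-R^2/4}(1+\eps),
\]
and we choose $R^2=4\log(e+1/\eps)$.
\end{proof}

\subsection{Energy and stress}

Given jointly stationary processes $\Pi'\subset\Pi$, let $D_{L,\delta}$ be the event that $\dist(0,\Pi')>\dist(0,\Pi)$ or that $\Pi'$ has an $(L,\delta)$-cluster.

\begin{prop}\label{prop:stat}
For $K\ge1$ and $\eta\in(0,1)$ there exist $L,\delta,\kappa>0$ and $d_0$ with the following property. Let $d\ge d_0$, let $f\in[K^{-1},K]$ be a number, and let $\Pi$ be stationary with density $g$ and $\E u<\infty$. Set
\[
h=\E u+\gamma+\log f+g/f-1 .
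\]
Then, for every jointly stationary $\Pi'\subset\Pi$ and every unit vector $\theta$,
\begin{gather}
h+\eta\ge\tfrac14\Theta(g/f-1),\label{eq:stat1}\\
|\E(y\cdot\theta)^2-1|\le C\omega(h+2\eta)+C\,\P(D_{L,\delta})/\kappa.\label{eq:stat2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: crude bounds.} From $\E u\ge-1-\log g$ we get $h\ge\beta(g/f)-1/2$. Hence $g+\E u_+\le C(1+h)$, and \eqref{eq:tail} gives
\begin{equation}\label{eq:crude}
|\E s_y^2-1|\le C(1+h).
\end{equation}
If $g>10K$, then $h\ge\beta(g/f)/2\ge3$ and both claims follow. From now on $g\le G:=10K$.

\emph{Step 2: the energy.} Assume that $\dist(0,\Pi')>\dist(0,\Pi)$ with probability at most $\kappa$, and build $w_a$ and $\lambda$ from $\Pi'$. Then $\E\lambda\le g+o(1)$, and \eqref{eq:void} holds for the level $u$ of $\Pi$. Let $\mathsf E$ be an independent standard exponential variable, so that $\E\log\mathsf E=-\gamma$. Fix $B\ge1$. We integrate \eqref{eq:void} over $b\le B$, using \eqref{eq:first} for very negative $b$, and obtain
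\[
\E\min(u,B)\ge\E\min(\log(\mathsf E/\lambda),B)-o(1)\ge-\gamma-\E\log(\lambda+e^{-B})-o(1).
\]
The last step uses $\E(\log(\mathsf E/s))_+\le\E\log(1+\mathsf E/s)\le\log(1+1/s)$ for $s>0$. Therefore
\begin{equation}\label{eq:energy}
\E(u-B)_++\E\beta\Big(\frac{\lambda+e^{-B}}f\Big)\le h+Ke^{-B}+o(1).
\end{equation}
Taking $\Pi'=\Pi$ and $B$ large, we deduce \eqref{eq:stat1} from $\E\lambda=g+o(1)$ and Jensen's inequality.

\emph{Step 3: the stress.} If $\P(D_{L,\delta})>\kappa$, then \eqref{eq:stat2} follows from \eqref{eq:crude}. Otherwise we apply \eqref{eq:marks} to $\Pi'$, with $\zeta(s)=\min(s^2,R^2)$. By \eqref{eq:pi} and $q\le e^B$, the truncation changes each side by at most $\eta$ if $R$ is large in terms of $B$, $K$ and $\eta$. By \eqref{eq:lam},
\[
\big|\E[s_y^2;\,u\le B]-\E[q(\lambda)(\lambda+\lambda'')]\big|\le2\eta+o(1).
\]
Now $\lambda q(\lambda)=1-\exp(-\lambda e^B)$, so \eqref{eq:void} gives $|\E[\lambda q(\lambda)]-1|\le\P(u>B)+o(1)$. Next, the process $q(\lambda(\tau))\lambda'(\tau)$ is stationary and integrable, so its derivative has mean zero. Since $0\le-q'(\lambda)\le4(\lambda+e^{-B})^{-2}$,
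\[
0\le\E[q(\lambda)\lambda'']=-\E[q'(\lambda)\lambda'^2]\le4\,\E\Big(\frac{\lambda'}{\lambda+e^{-B}}\Big)^2 .
\]
Lemma \ref{lem:fisher} applies to $(\lambda(\cdot)+e^{-B})/f$. With \eqref{eq:energy}, it bounds the last term by $C\omega(h+Ke^{-B}+o(1))$. Finally, \eqref{eq:energy} with $B/2$ in place of $B$ gives, for $B\ge2$,
\[
\P(u>B)\le\E[u;\,u>B]\le2\E(u-B/2)_+\le2h+2Ke^{-B/2}+o(1).
\]
We add these estimates to \eqref{eq:tail}, and choose $B$, then $R$, then $L$, then $\delta$ and $\kappa$, and finally $d_0$. This proves \eqref{eq:stat2}, because $\omega(h+2\eta)\ge\eta$ absorbs the remaining errors.
\end{proof}

\section{The Jacobian of the discrete flow}\label{sec:flow}

Let $\cD_N$ be the set of configurations of $N$ distinct points. For $X\in\cD_N$ and $x\in\T^d$, consider the rescaled environment $(X+\Z^d-x)/\sigma$. We write $y(x)$ for its point nearest to the origin and $u(x)$ for the level of that point, so that
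\[
\cE_N(X)=\int\rho\,(u+d/2).
\]
If $x$ is uniformly distributed, the environment is a stationary process of density one. We set $\cA_N(K)=\{X\in\cD_N:\int u_+\le K\}$. The distance to $X$ is $1$-Lipschitz, and its square has integral at most $(d+2K)\sigma^2$ on $\cA_N(K)$. Hence, for fixed $d$, the diameters of the cells tend to zero uniformly on $\cA_N(K)$ as $N\to\infty$.

For a facet $\Gamma$ of $V_i$, let $x_j$ be the point of $X+\Z^d$ across $\Gamma$, and let $\ell=|x_i-x_j|$. We define
\[
\cT_\pm(X)=\frac1d\sum_i\sum_{\Gamma\subset\partial V_i}\int_\Gamma\frac{\big((x-x_i)\cdot(x-x_j)\big)_\pm}\ell\di\mathcal H^{d-1}(x).
\]
These quantities measure acute and obtuse angles on the facets. They are unchanged by a dilation of space, provided that the sum is taken per unit volume.

\subsection{Liouville's formula}

\begin{lem}\label{lem:div}
The vector field $\mathbf b$ in \eqref{eq:flow} is $C^1$ on $\cD_N$, and trajectories remain in $\cD_N$ for all $t\ge0$. If $K^{-1}\le\rho\le K$, then, uniformly on $\cA_N(K)$ as $N\to\infty$,
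\[
\frac{\sigma^2}{Nd}\div\mathbf b\ge K^{-1}\cT_+-K\cT_--o(1).
\]
\end{lem}

\begin{proof}
Locally in $X$, the polytope $V_i$ is cut out by finitely many half-spaces, which depend smoothly on $X$ and have distinct boundaries. Integrals of smooth functions over $V_i$ are therefore $C^1$ in $X$, with derivatives given by the usual facet integrals; compare \cite{Liu}. For any other point $x_j$ of $X+\Z^d$, we have $(x-x_i)\cdot(x_j-x_i)\le|x_i-x_j|^2/2$ on $V_i$. Hence $\frac{\mathrm d}{\mathrm dt}|x_i-x_j|^2\ge-N\sigma^{-2}|x_i-x_j|^2$, and there are no collisions.

For large $N$, no cell touches one of its own translates. Moving $x_i$ with velocity $v$ then moves $\Gamma$ with normal velocity $(x-x_i)\cdot v/\ell$. Thus
\[
\div_{x_i}\int_{V_i}(x-x_i)\rho=-d\int_{V_i}\rho+\sum_\Gamma\int_\Gamma\rho\,\frac{|x-x_i|^2}\ell
=\sum_\Gamma\int_\Gamma\rho\,\frac{|x-x_i|^2-\ell^2/2}\ell+\int_{V_i}(x-x_i)\cdot\nabla\rho ,
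\]
by the divergence theorem for $\rho\,(x-x_i)$. On $\Gamma$ we have $|x-x_i|^2-\ell^2/2=(x-x_i)\cdot(x-x_j)$. The last integrals sum to $o(1)$, since the cells are small.
\end{proof}

\begin{lem}\label{lem:neg}
For fixed $K$, the supremum of $\cT_-$ over all $N$ and all $X\in\cA_N(K)$ tends to zero as $d\to\infty$.
\end{lem}

\begin{proof}
We rescale so that $\sigma=1$, and take $x$ uniform. Let $p$ be the point nearest to $x$. Let $x^*$ be the point where the ray from $p$ through $x$ leaves the cell, and let $p'$ be the neighbour across that facet. The cone with apex $p$ over a facet has height $\ell/2$, so
\[
\cT_-=\E\,\frac{2\big((x^*-p)\cdot(x^*-p')\big)_-}{|p-p'|^2}.
\]
The integrand is at most $1/2$. Moreover, $\P(|x-p|<(1-B/d)|x^*-p|)=(1-B/d)^d\le e^{-B}$.

Outside an event of probability $K/B+2e^{-B}$ we thus have $|u(x)|\le B$ and $|x^*-x|\le(B/d)|x^*-p|$. For large $d$, it follows that $|x^*-x|\le2B/\sqrt d$, and that $p'-x$ has level less than $4B$. Unless there is a $(4B,\delta)$-obtuse pair at $x$, we get $(x^*-p)\cdot(x^*-p')\ge-\delta d-O(B)$. When this product is negative, $|p-p'|^2\ge2|x^*-p|^2\ge d$, so the integrand is at most $3\delta$ for large $d$. We conclude by Lemma \ref{lem:obtuse}, letting $d\to\infty$, then $\delta\to0$ and $B\to\infty$.
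\end{proof}

The time-$T$ map of the flow is an injective $C^1$ map of $\cD_N$ into itself. Its Jacobian is $J_T=\exp\int_0^T\div\mathbf b(X(t))\di t$, and $\int_{\cD_N}J_T\le1$. By Markov's inequality, the set
\[
\cZ_N=\big((\T^d)^N\setminus\cD_N\big)\cup\{\log J_T>N^{1+2/d}\}
\]
has measure at most $\exp(-N^{1+2/d})$. Since $v_d\ge(2/\sqrt d)^d$, we have $\sigma^2N^{2/d}\le1$. Lemmas \ref{lem:div} and \ref{lem:neg} therefore give the following.

\begin{prop}\label{prop:liouville}
For $K\ge1$ and $T,\epsilon>0$ there exists $d_0$ such that, if $d\ge d_0$, $K^{-1}\le\rho\le K$ and $N$ is large, every trajectory that starts outside $\cZ_N$ and stays in $\cA_N(K)$ satisfies $\int_0^T\cT_+(X(t))\di t\le\epsilon$.
\end{prop}

\subsection{Removal of clusters}

The quantity $\cT_+$ only involves neighbouring cells. We now show that it controls all clusters, once some rarely used points are discarded.

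\begin{prop}\label{prop:cluster}
For $L,\epsilon>0$ and $\delta\in(0,1)$ there exist $M$ and $d_0$ such that, for $d\ge d_0$, every $X\in\cD_N$ has a subset $X'$ with the following property. The set of $x\in\T^d$ at which $D_{L,\delta}$ holds for the environments of $X'\subset X$ has measure at most $\epsilon+M\cT_+(X)$.
\end{prop}

\begin{proof}
We rescale so that $\sigma=1$, and probabilities refer to a uniform point. Choose $B_1>0$ with $4e^{-B_1}\le\epsilon/2$, and set
\[
B_2=L+10+B_1,\qquad k=4B_2/\delta,\qquad b=B_2+5k .
\]

\emph{Step 1: enlarged cells.} For distinct points $p,p'$ of the periodic configuration, write $\ell=|p'-p|$ and $n=(p'-p)/\ell$. Define
\[
t_{pp'}=\min(b/\ell,2\sqrt d)\,\one_{\{\ell^2\le(2-\delta)d\}},\qquad W_p=\{x:(x-p)\cdot n\le\ell/2+t_{pp'}\text{ for all }p'\}.
\]
Then $W_p$ is a convex body containing the cell $V_p$. Minkowski's first inequality \cite[Section 7.2]{Sch} states that a polytope $V$ and a convex body $W$, with support function $h_W$, satisfy $\frac1d\sum_\Gamma|\Gamma|h_W(n_\Gamma)\ge|V|^{1-1/d}|W|^{1/d}$. Here it gives
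\[
|V_p|\log\frac{|W_p|}{|V_p|}\le\sum_{\Gamma\subset\partial V_p}|\Gamma|\,t_{pp'} .
\]
Let $\Sigma$ be the sum of the right-hand sides over $p$, per unit volume. Let $X'$ consist of the points with $|W_p|\le2|V_p|$, and set $\mathcal N=\bigcup_{p\in X'}(W_p\setminus V_p)$. Since $\log2>1/2$ and $s-1\le2\log s$ on $[1,2]$,
\begin{equation}\label{eq:good}
\P(\text{the nearest point is not in }X')\le2\Sigma,\qquad\P(\mathcal N)\le2\Sigma .
\end{equation}

To estimate $\Sigma$, let $R^2=(1-\delta/4)d$. On a facet with $t_{pp'}>0$, and outside the ball $B(p,R)$, we have $(x-p)\cdot(x-p')=|x-p|^2-\ell^2/2\ge\delta d/4$. By convexity, the part of $\partial V_p$ inside that ball has area at most $dv_dR^{d-1}$. There are $1/(v_dd^{d/2})$ points per unit volume. Hence
\begin{equation}\label{eq:Sigma}
\Sigma\le\frac{4b}\delta\,\cT_++2d\,(1-\delta/4)^{(d-1)/2}.
\end{equation}

\emph{Step 2: a cluster forces $\mathcal N$ to have positive measure nearby.} Let $Z$ be a centred Gaussian vector with covariance $\mathrm{Id}/d$. By \eqref{eq:first}, the points $z$ for which $\P_Z(u(z+Z)<-B_1)>1/4$ have probability at most $\epsilon/2$. Let $z$ be any other point at which $X'$ has a cluster $a=p-z$, $a'=p'-z$. For large $d$, with probability at least $1/2$,
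\[
|Z|^2\le2,\qquad u(z+Z)\ge-B_1,\qquad u(a-Z)\le L+10,\qquad u(a'-Z)\le L+10 .
\]
Set $\Delta=k(a+a')/d$, so that $|\Delta|\le3k/\sqrt d$. We claim that $x=z+Z+\Delta$ belongs to $W_p\cap W_{p'}$ on this event.

Let $p''$ be a point of the full configuration that is closer to $x$ than $p$ is. Write $c=p''-z-Z$ and $a_1=a-Z$. Then $|c-\Delta|<|a_1-\Delta|$ and $u(c)\ge-B_1$. Hence $|c|$, $|a_1|$, $|a|$ and $|a'|$ all equal $\sqrt d\,(1+o(1))$ as $d\to\infty$, and
\[
(c-a_1)\cdot\Delta\ge u(c)-u(a_1)\ge-B_2 .
\]
Dividing by $k$, we obtain $c\cdot(a+a')/d\ge1+3\delta/4-o(1)$. Since $c\cdot a'/d\le1+o(1)$, this implies $c\cdot a_1/d\ge3\delta/4-o(1)$. Thus $\ell=|p''-p|=|c-a_1|$ satisfies $\ell^2\le(2-\delta)d$. Moreover, with $n=(p''-p)/\ell$,
\[
\ell\big((x-p)\cdot n-\ell/2\big)=u(a_1)-u(c)+(c-a_1)\cdot\Delta\le B_2+5k=b ,
\]
and $|x-p|\le2\sqrt d$. So $x$ satisfies the constraint of $W_p$ associated with $p''$. The constraints associated with the other points hold trivially. Hence $x\in W_p$, and by symmetry $x\in W_{p'}$.

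Almost surely $x$ belongs to only one cell, so $\P_Z(z+Z+\Delta\in\mathcal N)\ge1/2$. The density of $Z+\Delta$ with respect to the law of $Z$ has second moment $e^{d|\Delta|^2}\le e^{9k^2}$. By the Cauchy--Schwarz inequality, $\P_Z(z+Z\in\mathcal N)\ge e^{-9k^2}/4$. Integrating in $z$ and using \eqref{eq:good}, we bound the probability of $D_{L,\delta}$ by $\epsilon/2+(2+8e^{9k^2})\Sigma$. The result follows from \eqref{eq:Sigma}.
\end{proof}

\section{Hydrodynamic limit: proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{An estimate at fixed time}

Given a configuration $X$ and a continuous positive function $f$, we define the \emph{excess measure} and its total weight by
\[
\mathbf h=(u+\gamma+\log f-1)\di x+f^{-1}\mu_X,\qquad H=\int\rho\di\mathbf h .
\]

\begin{prop}\label{prop:static}
For $K\ge1$ and $\eta\in(0,1)$ there exist $M$ and $d_0$ such that the following holds for $d\ge d_0$. Let $f,\zeta,\psi$ be continuous functions and $A$ a continuous field of symmetric matrices, with
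\[
K^{-1}\le\rho,f\le K,\qquad|\zeta|\le K,\qquad|\psi|\le1,\qquad\|A\|_*\le K .
\]
Then, for $N$ large and all $X\in\cA_N(K)$, we have $H+3\eta\ge\eta/2$ and
\begin{gather}
\Big|\int\psi\di(\mu_X-f)\Big|\le C\sqrt{H+3\eta},\label{eq:static1}\\
\int\zeta\di\mathbf h+\int(y\cdot Ay-\tr A)\di x\le C\omega(H+3\eta)+M\cT_+(X).\label{eq:static2}
\end{gather}
The threshold on $N$ is uniform when $(f,\zeta,\psi,A)$ ranges over a compact set for the uniform norm.
\end{prop}

\begin{proof}
Take $L,\delta,\kappa$ from Proposition \ref{prop:stat}. Take $X'$ and $M'$ from Proposition \ref{prop:cluster}, with $\epsilon=\kappa\eta$, and fix $d$ large. Consider any sequence $X^N\in\cA_N(K)$, with data converging uniformly. It suffices to prove, along a subsequence, that $\lim H+3\eta\ge\eta$ and that \eqref{eq:static1} and \eqref{eq:static2} hold in the limit. The proposition then follows by contradiction, after increasing $C$. Since $\int|y|^2\le d+2K$, we may replace the data by their limits. We extract subsequences freely, and keep the notation $H$ and $\cT_+$ for the limits of these quantities.

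\emph{Step 1: local limits.} Choose a finite continuous partition of unity $(\chi_j)$, and let $m_j=\int\chi_j>0$. We take the supports so small that freezing the data at values $\rho_j,f_j,\zeta_j,\psi_j,A_j$ on each of them changes $\int\rho$, and each integral in the statement, by at most $\eta/8$.

Sample $x$ with density $\chi_j/m_j$. The environments of $X'\subset X$ have bounded intensity, so they converge in law, for the vague topology, to a pair $\Pi_j'\subset\Pi_j$. This pair is jointly stationary, because $\chi_j$ is uniformly continuous and $\sigma\to0$. By Fatou's lemma, the density $g_j$ of $\Pi_j$ satisfies
\[
g_j\le\bar g_j:=\lim\frac1{m_j}\int\chi_j\di\mu_X ,\qquad\text{and}\qquad e_j:=\lim\frac1{m_j}\int\chi_j|y|^2-\E_j|y|^2\ge0 .
\]
Fatou's lemma also applies to $(y\cdot\theta)^2$ and to $|y|^2-(y\cdot\theta)^2$. Hence every limit point of $m_j^{-1}\int\chi_j(y\cdot\theta)^2$ lies between $\E_j(y\cdot\theta)^2$ and $\E_j(y\cdot\theta)^2+e_j$. Finally, the event $D_{L,\delta}$ is open in the vague topology, so
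\begin{equation}\label{eq:defect}
\sum_jm_j\P_j(D_{L,\delta})\le\kappa\eta+M'\cT_+ .
\end{equation}

\emph{Step 2: summation.} Let $h_j$ be the number $h$ of Proposition \ref{prop:stat} for $\Pi_j$ and $f_j$. With frozen data, $m_j^{-1}\int\chi_j\di\mathbf h$ converges to $k_j-2\eta$, where
\[
k_j=h_j+\frac{e_j}2+\frac{\bar g_j-g_j}{f_j}+2\eta .
\]
Proposition \ref{prop:stat} and Step 1 give
\[
k_j\ge\eta+\tfrac14\Theta(\bar g_j/f_j-1),\qquad\limsup\Big|\frac1{m_j}\int\chi_j(y\cdot\theta)^2-1\Big|\le C\omega(k_j)+C\,\P_j(D_{L,\delta})/\kappa .
\]
By the choice of the partition, $H+3\eta\ge\eta/2+\sum m_j\rho_jk_j$. In particular $H+3\eta\ge\eta$ and $\sum m_jk_j\le K(H+3\eta)$.

Jensen's inequality now gives $\Theta(\sum m_j|\bar g_j/f_j-1|)\le4K(H+3\eta)$. This proves \eqref{eq:static1} when $H+3\eta\le1$, and otherwise \eqref{eq:static1} is trivial. For \eqref{eq:static2}, the term containing $\zeta$ is at most $3K\sum m_jk_j+\eta$. For the other term we diagonalise each $A_j$ and apply the estimate above to its eigenvectors. Since $\|A_j\|_*\le K$, the resulting constant does not depend on $d$. We conclude by the concavity of $\omega$ and \eqref{eq:defect}, with $M=CM'/\kappa$.
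\end{proof}

\subsection{The modulated energy}

Let $f$ and $X=X^N$ be as in Theorem \ref{thm:main}, with well-prepared data. In this subsection $o(1)$ refers to $N\to\infty$ with $d$ fixed, and is uniform on $[0,T]$. Set $\alpha=c_df^{-r}$ and $\Psi=\rho\alpha/f$, so that $\xi=\nabla\Psi$. Define
\[
\cH=\cE_N(X)-\cF[f]+\int\Psi\di(\mu_X-f)=\int\rho\di\tilde{\mathbf h},\qquad
\tilde{\mathbf h}=\Big(u+\frac d2(1-\alpha)-\alpha\Big)\di x+\frac\alpha f\,\mu_X .
\]
Since $\alpha=1-r(\gamma+\log f)+O(d^{-2})$, the total variation of $\tilde{\mathbf h}-\mathbf h$ is at most $C/d$. In particular
\begin{equation}\label{eq:HH}
|\cH-H|\le C/d .
\end{equation}
The energy decreases and the data are well prepared. Hence $\cH(0)\le o(1)$, and $\int\rho u\le C$ at all times for large $N$. Together with $\int u_-\le1$, this shows that the trajectory stays in $\cA_N(C)$. We apply Propositions \ref{prop:liouville} and \ref{prop:static} with $K$ replaced by a sufficiently large constant depending only on $K$.

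\emph{Step 1: the time derivative.} Write $\langle\cdot\rangle$ for the average over the particles. Using $\frac{\mathrm d}{\mathrm dt}\cF[f]=-\int\Psi\partial_tf$ and then completing the square,
\[
\frac{\mathrm d\cH}{\mathrm dt}=-\langle|\dot x|^2\rangle+\langle\xi\cdot\dot x\rangle+\int\partial_t\Psi\di(\mu_X-f)
\le-\langle\xi\cdot\dot x\rangle+\int(|\xi|^2+\partial_t\Psi)\di\mu_X-\int f\partial_t\Psi .
\]
On $V_i$ we have $\nabla u=(x-x_i)/\sigma^2$. We write $\xi(x_i)=\xi(x)-(\xi(x)-\xi(x_i))$, integrate by parts, and use that the cells are small. This gives
\[
-\langle\xi\cdot\dot x\rangle=-\frac1{\sigma^2}\sum_i\int_{V_i}\rho\,(x-x_i)\cdot\xi(x_i)=\int\div(\rho\xi)\Big(u+\frac d2\Big)+\int\rho\,y\cdot D\xi\,y+o(1).
\]
Equation \eqref{eq:pde} gives $\partial_t\Psi=(1+r)\Psi(\div\xi+\xi\cdot\nabla\log f)$. We also have $\nabla\alpha=-r\alpha\nabla\log f$. Therefore
\[
|\xi|^2+\partial_t\Psi=\frac\alpha f\big(\div(\rho\xi)+r\rho\div\xi\big),\qquad
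\int f\partial_t\Psi=(1+r)\int\rho\alpha\div\xi+\Big(1+\frac d2\Big)\int\alpha\div(\rho\xi).
\]
Adding these terms, we arrive at
\[
\frac{\mathrm d\cH}{\mathrm dt}\le\int\div(\rho\xi)\di\tilde{\mathbf h}+\int\rho\,(y\cdot D\xi\,y-\alpha\div\xi)+r\int\Psi\div\xi\di(\mu_X-f)+o(1).
\]
The third term is at most $C/d$. Replacing $\tilde{\mathbf h}$ by $\mathbf h$, and $\alpha$ by $1$, also costs at most $C/d$.

\emph{Step 2: Osgood's lemma.} Fix $\eta\in(0,1)$, and set $k(t)=H(t)+3\eta$. We apply \eqref{eq:static2} with $\zeta=\div(\rho\xi)$ and $A=\rho D\xi$. These fields, together with $f$, range over a compact set as $t$ varies. For $d$ large and then $N$ large, $k\ge\eta/2$ absorbs the errors, and
\[
\frac{\mathrm d\cH}{\mathrm dt}\le C\omega(k)+M\cT_+(X(t)).
\]
The constant $M$ does not depend on $d$. By Proposition \ref{prop:liouville}, we may increase $d_0$ so that $M\int_0^T\cT_+\le\eta$. With \eqref{eq:HH}, this yields
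\[
k(t)\le6\eta+C\int_0^t\omega(k(s))\di s\qquad\text{for }0\le t\le T .
\]
Hence $\sup_{[0,T]}k\le\bar k(\eta)$, where $\bar k(\eta)$ is defined by $\int_{6\eta}^{\bar k(\eta)}\di s/\omega(s)=CT$. This number depends only on $\eta$, $K$ and $T$, and it tends to zero with $\eta$. We apply \eqref{eq:static1} to $\psi$ and to $\Psi/\|\Psi\|_\infty$, and use the definition of $\cH$. For $\eta$ small, this proves \eqref{eq:concl}.

\subsection{Independent initial points}

Let the initial points be independent with law $f_0=f(0)$. Then $\mu_X\rightharpoonup f_0$ in probability, and
\[
\P(X\in\cZ_N)\le K^N\exp(-N^{1+2/d})\to0 .
\]
The convergence of the energy is classical \cite{GL,Coh}, and we recall the argument. For fixed $x$,
\[
\P(|y(x)|>s)=\Big(1-\int_{B(x,\sigma s)}f_0\Big)^N\to\exp\big(-f_0(x)(s/\sqrt d)^d\big),
\]
with a uniform bound $\exp(-cs^d)$, where $c>0$ depends on $d$ and $K$. The limiting law has second moment $dc_df_0(x)^{-r}$. For two distinct locations the balls are eventually disjoint, and the limits are independent. Thus $\cE_N(X)\to\cF[f_0]$ in $L^2$.

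Every subsequence therefore has a further subsequence along which, almost surely, the data are well prepared and eventually outside $\cZ_N$. The last assertion of Theorem \ref{thm:main} follows from \eqref{eq:concl}. \qed

\section{Long-time behaviour: proof of Theorem \ref{thm:long}}\label{sec:long}

In this section constants may depend on $\rho$ and $f_0$, but not on $d\ge2$. As in \cite{CGI1,IPS}, set $m=\rho^{1/(r+1)}$ and $v=f/m$. Then $v$ solves, on $\T^k$,
\[
\partial_tv=\frac{c_d(r+1)}m\div\big(m\,v^{-r-1}\nabla v\big).
\]
By the maximum principle, $v$ stays between its initial bounds. The equation is thus uniformly parabolic, uniformly for $r\in(0,1]$. Classical quasilinear theory \cite[Chapter V]{LSU} gives a global smooth solution, whose derivatives on $[0,T]$ are bounded independently of $r$. Hence $f$ is $K_T$-regular on $[0,T]$, with $K_T$ independent of $d$.

Let $f_\infty=m/\int m$. Multiplying the equation by $f-f_\infty$ and using Poincar\'e's inequality, we obtain
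\begin{equation}\label{eq:decay}
\|f(t)-f_\infty\|_{L^1}+|\cF[f(t)]-\cF[f_\infty]|\le Ce^{-ct}.
\end{equation}
Here we also used that the derivative of $s\mapsto s^{-r}/r$ is bounded on compact subsets of $(0,\infty)$, uniformly in $r$.

Fix $\eta>0$, and choose $T$ such that $Ce^{-cT}\le\eta$. Let $d$ be large. By Theorem \ref{thm:main}, with probability tending to one, the first estimate of Theorem \ref{thm:long} holds on $[0,T]$, and $\cE_N(X^N(T))\le\cF[f(T)]+\eta$. Since the energy decreases,
\begin{equation}\label{eq:late}
\cE_N(X^N(t))\le\cF[f_\infty]+2\eta\qquad\text{for all }t\ge T .
\end{equation}

We now take $f_\infty$ as the reference density. The function $\Psi$ is then constant, so that $\cH=\cE_N(X)-\cF[f_\infty]$. All configurations in $\cD_N$ with $\cE_N\le\cF[f_\infty]+2$ belong to $\cA_N(K)$, with $K$ independent of $T$ and $d$. By \eqref{eq:static1}, \eqref{eq:HH} and \eqref{eq:late},
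\[
\Big|\int\psi\di(\mu_{X^N(t)}-f_\infty)\Big|\le C\sqrt\eta\qquad\text{for all }t\ge T .
\]
Together with \eqref{eq:decay}, this proves the first estimate on $[T,\infty)$ if $\eta$ is small. The bound $H\ge-3\eta$ and the density of $\cD_N$ give $\min\cE_N\ge\cF[f_\infty]-4\eta$. Since $\cF[f_\infty]=d/2+O(1)$, the second estimate follows from \eqref{eq:late}. \qed

\section{The planar case: proof of Theorem \ref{thm:plane}}\label{sec:plane}

We construct an elastically deformed crystal and surround it by an energy barrier, in the spirit of the Cauchy--Born theory \cite{EM}. Let $N=n_1n_2\to\infty$, with $n_1$ even and $n_1/n_2\to2/\sqrt3$. The points $(j/n_1,(k+j/2)/n_2)$ are the vertices of a tiling of $\T^2$ by $2N$ congruent, asymptotically equilateral triangles. We consider configurations $\{p+U(p)\}$, where $p$ runs over these vertices and $U\colon\T^2\to\R^2$ is affine on each triangle. We fix a small $\delta>0$, take $\eps$ small in terms of $\delta$, and set
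\[
\cU=\{U:|\nabla U|\le\delta\},\qquad\cQ(U)=NQ_N(\{p+U(p)\}).
\]

\emph{Step 1: convexity.} For $U\in\cU$ the deformed triangles are acute, so the nearest point to any location is a vertex of the triangle containing it. Choosing a vertex $p_\triangle$ in each triangle, we can write
\begin{equation}\label{eq:tri}
\cQ(U)=\sum_\triangle|\triangle|\Big(W_N(\nabla U|_\triangle)+\eps R_{N,\triangle}\big(p_\triangle+U(p_\triangle),\nabla U|_\triangle\big)\Big).
\end{equation}
Here $W_N\to W$ in $C^3$, the functions $R_{N,\triangle}$ are bounded in $C^2$, and $R_{N,\triangle}(x,A)=\phi(x)W(A)+o(1)$. Over an acute triangle with sides $\ell_1,\ell_2,\ell_3$ and circumradius $R$, the mean squared distance to the vertices is $(\ell_1^2+\ell_2^2+\ell_3^2-4R^2)/12$. Expanding this at the equilateral triangle gives, as in \cite[Theorem 1.2]{CGI2},
\begin{equation}\label{eq:W}
W(A)=\frac1{36\sqrt3}\Big(10+20\tr A+10(\tr A)^2+14\det A+3|A|^2\Big)+O(|A|^3).
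\end{equation}
For periodic $V$ we have $\int\det\nabla V=0$. Hence the second variation of $\cQ$ at $U\in\cU$ in the direction $V$ is at least
\[
(c-C\delta-o(1))\|\nabla V\|_{L^2}^2-C\eps\|V\|_{H^1}^2 .
\]
By Poincar\'e's inequality, $\cQ$ is uniformly convex on each slice of $\cU$ on which the mean of $U$ is fixed. Let $U^s$ be the unique minimiser on the slice with mean $s$. On that slice,
\begin{equation}\label{eq:convex}
\cQ(U)\ge\cQ(U^s)+c\|\nabla U-\nabla U^s\|_{L^2}^2 .
\end{equation}
Since $\rho$ does not depend on $x_2$, we may assume that $s=(s_1,0)$.

\emph{Step 2: the barrier.} By uniqueness, $U^s$ respects the translation by $(0,1/n_2)$ and the reflection $x_2\mapsto-x_2$. Thus $U^s=(v(x_1),0)$, where $v$ has a constant slope $\alpha_j$ between the columns $j$ and $j+1$, and $\sum\alpha_j=0$.

If the slopes are not all zero, decrease the largest by $\tau$ and increase the smallest by $\tau$, keeping the mean of $v$ fixed. For small $\tau>0$ this is admissible, and it moves every point by at most $C\tau/n_1$. By \eqref{eq:tri} and \eqref{eq:W}, the derivative of $\cQ$ at $\tau=0$ is at most
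\[
n_1^{-1}\big(-c(\max\alpha_j-\min\alpha_j)+C\eps\big).
\]
Minimality therefore gives $|v'|\le C\eps\le\delta/2$.

If $U\in\partial\cU$, then $|\nabla U-\nabla U^s|\ge\delta/2$ on some triangle. By \eqref{eq:convex}, $\cQ(U)\ge\min_\cU\cQ+c'/N$, for some $c'>0$ depending only on $\delta$. Let $\mathcal O_N$ be the set of configurations with $U\in\cU$ and $\cQ(U)<\min_\cU\cQ+c'/N$. It is open, and it is forward invariant because the energy decreases. For large $N$ it contains all perturbations of a minimiser by at most $N^{-3}$ in each coordinate, so $|\mathcal O_N|\ge N^{-6N}$. On this set, $\cQ\le\cQ(0)+c'/N=5/(18\sqrt3)+o(1)$.

\emph{Step 3: the density.} Regard $\phi$ as a function of one variable, and set $\phi_s=\phi(\cdot+s_1)$. Let $v$ be any column displacement with mean $s_1$ and $|v'|\le C\eps$. A change of variable gives $\int\phi(x_1+v)(1+v')\di x_1=0$. Inserting this in \eqref{eq:tri} and \eqref{eq:W}, we find
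\[
36\sqrt3\,\cQ=10+\int_0^1\big(13v'^2+10\eps\phi_sv'\big)\di x_1+O(\eps^3)+o(1).
\]
We compare the minimiser with the interpolant of the function having mean $s_1$ and derivative $-\frac5{13}\eps\phi_s$. This shows that the minimiser satisfies $\|v'+\frac5{13}\eps\phi_s\|_{L^2}^2\le C\eps^3+o(1)$. By \eqref{eq:convex}, any $X\in\mathcal O_N$ is within $o(1)$ in $H^1$ of the minimiser on its slice. Hence
\[
\int\phi\di\mu_X=\int_0^1\phi(x_1+v)\di x_1+o(1)=-\int_0^1\phi(x_1+v)\,v'\di x_1+o(1)=\frac5{26}\,\eps+O(\eps^{3/2})+o(1),
\]
which ends the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{AA} L.-P. Arguin and M. Aizenman. On the structure of quasi-stationary competing particle systems. \emph{Ann. Probab.} 37 (2009).
\bibitem{AI} A. D. Ayd\i n and M. Iacobelli. Local crystallization in three-dimensional quantization. arXiv:2610.28547.
\bibitem{CGI1} E. Caglioti, F. Golse and M. Iacobelli. A gradient flow approach to quantization of measures. \emph{Math. Models Methods Appl. Sci.} 25 (2015), 1845--1885.
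\bibitem{CGI2} E. Caglioti, F. Golse and M. Iacobelli. Quantization of probability distributions and gradient flows in space dimension 2. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1531--1555; arXiv:1607.01198.
\bibitem{Coh} P. Cohort. Limit theorems for random normalized distortion. \emph{Ann. Appl. Probab.} 14 (2004).
\bibitem{EM} W. E and P. Ming. Cauchy--Born rule and the stability of crystalline solids: static problems. \emph{Arch. Ration. Mech. Anal.} 183 (2007).
\bibitem{FI} M. Fathi and M. Iacobelli. Exponential convergence for ultrafast diffusion equations with log-concave weights. arXiv:2507.13060.
\bibitem{GMN} T. O. Gallou\"et, Q. M\'erigot and A. Natale. Convergence of a Lagrangian discretization for barotropic fluids and porous media flow. arXiv:2105.12605.
\bibitem{GL} S. Graf and H. Luschgy. \emph{Foundations of Quantization for Probability Distributions}. Springer, 2000.
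\bibitem{HT} Y. C. Huang and X. Tong. On the exponential convergence to equilibrium for ultrafast diffusion equations. arXiv:2509.07382.
\bibitem{Iac} M. Iacobelli. Asymptotic analysis for a very fast diffusion equation arising from the 1D quantization problem. arXiv:1602.08125.
\bibitem{IPS} M. Iacobelli, F. S. Patacchini and F. Santambrogio. Weighted ultrafast diffusion equations: from well-posedness to long-time behaviour. \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1165--1206.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. AMS, 1968.
\bibitem{LSJR} J. D. Lee, M. Simchowitz, M. I. Jordan and B. Recht. Gradient descent only converges to minimizers. \emph{COLT}, 2016.
\bibitem{Liu} Y. Liu, W. Wang, B. L\'evy, F. Sun, D.-M. Yan, L. Lu and C. Yang. On centroidal Voronoi tessellation: energy smoothness and fast computation. \emph{ACM Trans. Graph.} 28 (2009).
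\bibitem{Llo} S. P. Lloyd. Least squares quantization in PCM. \emph{IEEE Trans. Inform. Theory} 28 (1982).
\bibitem{LX} S. Luo and B. Xie. On sharp stability of the BCC quantizer. arXiv:2610.26553.
\bibitem{Nat} A. Natale. Gradient flows of interacting Laguerre cells as discrete porous media flows. arXiv:2304.05069.
\bibitem{Ord} O. Ordentlich. The Voronoi spherical CDF for lattices and linear codes: new bounds for quantization and coding. arXiv:2506.19791.
\bibitem{Pey} G. Peyr\'e. Optimal transport for machine learners. arXiv:2505.06589.
\bibitem{RA} A. Ruzmaikina and M. Aizenman. Characterization of invariant measures at the leading edge for competing particle systems. \emph{Ann. Probab.} 33 (2005).
\bibitem{SS} E. Sandier and S. Serfaty. From the Ginzburg--Landau model to vortex lattice problems. \emph{Comm. Math. Phys.} 313 (2012).
\bibitem{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition. Cambridge University Press, 2014.
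\bibitem{Ser} S. Serfaty. Mean field limit for Coulomb-type flows. \emph{Duke Math. J.} 169 (2020).
\bibitem{Sle} D. Slepian. The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} 41 (1962).
\bibitem{Tal} M. Talagrand. \emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.
\bibitem{Tor} S. Torquato. Reformulation of the covering and quantizer problems as ground states of interacting particles. arXiv:1009.1443.
\bibitem{Zad} P. L. Zador. Asymptotic quantization error of continuous signals and the quantization dimension. \emph{IEEE Trans. Inform. Theory} 28 (1982).
\end{thebibliography}

\end{document}
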